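\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bdd}{\partial}
\newcommand{\Int}{{\rm Int}\,}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}
\title{Singular annuli and Seifert fibered \\ surgery on Montesinos knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext[1]{ Mathematics subject classification: {\em Primary 57K30.}}
\footnotetext[2]{ Keywords and phrases: Singular annuli, malnormal
  subgroups, Seifert fibered surgery, Montesinos knots}

\begin{abstract}
  We give a short proof of Wu's theorem that a hyperbolic Montesinos
  knot $K(\frac{p_1}{q_1}, \frac{p_2}{q_2}, \frac{p_3}{q_3})$ with
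  $\sum \frac 1{q_i-1} \leq 1$ has no atoroidal Seifert fibered
  surgery. The proof shows that the core of the surgery generates an
  infinite malnormal subgroup, and it excludes all Seifert fibered
  surgeries at once.
\end{abstract}

\section{Introduction}

Seifert fibered surgeries on Montesinos knots of length 3 were the
last case in the classification of exceptional surgeries on
arborescent knots. Wu [Wu3] used immersed surfaces to exclude them for
most of these knots, and the later work of Wu [Wu4, Wu5], Meier [Me]
and Ichihara and Masai [IM] starts from this reduction. Essential
laminations give another proof for many of the knots, but they leave
out, among others, the pretzel knots $K(\frac1{q_1}, \frac1{q_2},
\frac1{q_3})$; see [Wu4, Theorem 6.7]. We know of no earlier proof of
the full statement other than the original one.

Write $K(\frac{p_1}{q_1}, \frac{p_2}{q_2}, \frac{p_3}{q_3})$ for the
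knot formed by joining rational tangles of slopes $p_i/q_i$ in a ring,
the fractions being reduced and $q_i \geq 2$. The result of surgery on
$K$ with slope $r$ is $K(r)$. Throughout, $r$ is different from the
meridian. Our purpose is to give a short proof of the following.

\begin{thm}
  Let $K = K(\frac{p_1}{q_1}, \frac{p_2}{q_2}, \frac{p_3}{q_3})$ be a
  hyperbolic Montesinos knot with
  $\frac 1{q_1-1} + \frac 1{q_2-1} + \frac 1{q_3-1} \leq 1$. Then no
  $K(r)$ is Seifert fibered.
\end{thm}

For atoroidal $K(r)$ this is the main theorem of [Wu3]. The toroidal
case is due to Ichihara and Jong [IJ]. We do not need to distinguish
the two. Recall that a subgroup $Z$ of a group $G$ is {\it
malnormal\/} if $gZg^{-1} \cap Z = 1$ for all $g \in G - Z$. Theorem
1.1 follows in a few lines from the next result.

\begin{thm}
  Let $K$ be as in Theorem 1.1. Then $\pi_2(K(r)) = 0$, and the core
  of the filling solid torus generates an infinite cyclic malnormal
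  subgroup of $\pi_1(K(r))$.
\end{thm}

Wu's proof applies an Euler characteristic count to a closed immersed
surface in $K(r)$. If $\pi_1(K(r))$ is finite, the surface is a sphere
found by thin position in the universal cover. Otherwise it is a
torus, whose construction uses the irreducibility theorem of [Wu1].
For a torus the count can end in equality, since some of these knots
do have toroidal surgeries. To deal with this, Wu classifies the
extremal immersed disks in the tangle spaces, converts the torus to an
embedded surface, and applies the classification of toroidal surgeries
[Wu2].

We apply the count instead to singular spheres, disks and annuli whose
boundaries lie in the filling solid torus. For these the equality case
is ruled out immediately, so none of the steps just listed is needed.
The tangles enter only through one inequality, which we read off from
a weighted tetrahedron. Besides general position and covering spaces,
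the proof uses only the two standard facts stated at the end of
Section 2.

Several ingredients are borrowed. The decomposition of the knot
exterior, the disks $E_1, E_2$ and the Euler characteristic count are
those of [Wu3], and our weights correspond to Wu's external angles
divided by $\pi$. For related counts see [La, FG]. Agol [Ag] and
Lackenby [La] use singular disks, and the band move of Section 4, to
show that a surgery core has infinite order. The graph in Section 3 is
a Whitehead graph [Wh]. The idea of bounding a disk from below by two
of its waves appears, for embedded disks and without weights, in
Coffey and Rubinstein [CR, Section 3]. The orientation argument in
Section 4 is the parity rule of [CGLS].

Section 2 describes the decomposition and the weights. Section 3
proves the inequality for tangles, and Section 4 uses it to push
spheres, disks and annuli into the knot exterior. The two theorems are
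deduced in Section 5.

\section{Preliminaries}

Loops, paths and maps of surfaces are allowed to be singular, and
intersection points are counted in the domain. A loop on a surface $S$
is {\it trivial\/} if it is null homotopic. A path with ends on $\bdd
S$ is {\it trivial\/} if it is homotopic rel endpoints into $\bdd S$.
Other loops, and other such paths, are {\it essential}. The exterior
of a link $L$ in $S^3$ is $E(L)$.

We use the pillowcase model of the rational tangle of slope $p/q$.
Identify the boundary of a ball $B$ with the quotient of
$\mathbb{R}^2$ by the group generated by the half turns about the
points of $\Z^2$. The vertical lines $x \in \frac12 + \Z$ project to a
circle $m$. The lines $qy - px \in \Z$ project to two disjoint arcs
$e_1, e_2$, according to the parity of $qy-px$. Pushing the interior
of $e_j$ into $B$ gives the string $t_j$ of the tangle and sweeps out
a disk. The {\it tangle space\/} $H = B - \Int N(t_1 \cup t_2)$ is a
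handlebody of genus two. The two swept disks meet $H$ in disks $E_1,
E_2$ which cut it into a ball. Let $a_j \subset \bdd H$ be a meridian
of $t_j$, meeting $\bdd E_j$ once. The curves $m, a_1, a_2$ divide
$\bdd H$ into two pairs of pants.

\begin{defn} {\rm Fix $\theta$ with $\frac1{q-1} \leq \theta < 1$.
    Give $m$ weight $\theta$, and give $a_1$ and $a_2$ weight
    $1-\theta$. The {\em weight\/} of a loop or path $\gamma$ on $\bdd
    H$ transverse to these curves is
    $$w(\gamma) = \theta\, |\gamma \cap m| + (1-\theta)\, |\gamma \cap
    (a_1 \cup a_2)|.$$}
\end{defn}

Now let $K$ be as in Theorem 1.1. By construction $K$ lies in a solid
torus $S^3 - \Int N(C)$, where $C$ is an unknot, and three meridian
disks cut this solid torus into the three tangles. Put $L = K \cup C$.
The disks meet $E(L)$ in pairs of pants $P_1, P_2, P_3$, whose union
$P$ cuts $E(L)$ into the tangle spaces $H_1, H_2, H_3$. The surface
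$\bdd H_i$ consists of $P_i$, $P_{i+1}$ (indices mod 3) and three
annuli in $\bdd E(L)$, whose cores are the curves $m, a_1, a_2$ of
$H_i$. The hypothesis on the $q_i$ allows us to choose numbers
$$\theta_i \geq \frac1{q_i-1} \qquad \mbox{with} \qquad
\theta_1 + \theta_2 + \theta_3 = 1.$$
We use $\theta_i$ to define weights on $\bdd H_i$.

Write $M = K(r) = E(L) \cup V \cup W$, where $V$ is the filling solid
torus and $W = N(C)$. The curves of $\bdd P$ cut $\bdd V$ into six
annuli, whose cores have total weight $2\sum (1-\theta_i) = 4$. They
cut $\bdd W$ into three annuli, whose cores have total weight $\sum
\theta_i = 1$. These curves are meridians of $K$ and longitudes of
$C$, so none of them is a meridian of $V$ or of $W$.

We will use the following two facts.

\medskip
(A) If $K$ is hyperbolic, then $\pi_2(E(K)) = 0$, and $\pi_1(\bdd
E(K))$ injects into $\pi_1(E(K))$ with malnormal image. Indeed, the
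interior of $E(K)$ is covered by $\mathbb{H}^3$, the peripheral
subgroup is the stabilizer of a point at infinity, and its nontrivial
elements fix no other point.

\medskip
(B) If a closed Seifert fibered 3-manifold has infinite fundamental
group, then a regular fiber generates an infinite cyclic normal
subgroup [Sc, Lemma 3.2].

\section{Singular disks in tangle spaces}

Let $H$ be a tangle space, weighted as in Definition 2.1, and put $E =
E_1 \cup E_2$. Cutting $\bdd H$ along $\bdd E$ gives a sphere $\Sigma$
with four holes $E_1^\pm, E_2^\pm$. The curves $m, a_1, a_2$ are cut
into disjoint arcs, which we regard as the weighted edges of a graph
with the holes as vertices.

The curve $a_j$ gives one edge, from $E_j^+$ to $E_j^-$. To find the
other edges, cut $\bdd B$ along $e_1 \cup e_2$. The result is the
strip $0 \leq qy - px \leq 1$ modulo translation by $(2q,2p)$. In this
annulus $m$ appears as the $2q$ vertical segments $x = \frac12,
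\frac32, \dots, 2q - \frac12$. The lattice points divide each boundary
circle into the two sides of $e_j$. On the lower circle they lie at $x
= 0, q$. On the upper circle they lie at $x = k, k+q$, where
$$pk \equiv -1 \pmod q, \qquad 1 \leq k \leq q-1.$$
So the segments fall into four consecutive families of sizes $k,\,
q-k,\, k,\, q-k$. With a suitable choice of signs, the graph is as
follows.
$$
\begin{array}{c|c|l}
\mbox{pairs of holes} & \mbox{edges per pair} & \mbox{weight per pair} \\
\hline
E_1^+E_1^-, \quad E_2^+E_2^- & 1 & \lambda_1 = 1-\theta \\
E_1^+E_2^+, \quad E_1^-E_2^- & k & \lambda_2 = k\theta \\
E_1^+E_2^-, \quad E_1^-E_2^+ & q-k & \lambda_3 = (q-k)\theta
\end{array}
$$
This is a tetrahedron with multiple edges, in which opposite sides
have equal weight. Since $(q-1)\theta \geq 1$ and $1 \leq k \leq q-1$,
we have
\begin{equation}
\lambda_1 + \lambda_2 + \lambda_3 \geq 2, \qquad
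\lambda_i + \lambda_j \geq 1 \quad (i \neq j).
\end{equation}
A {\it wave\/} is an essential path in $\Sigma$ with both ends on the
same hole.

\begin{lemma}
  An essential loop in $\Sigma$ has weight at least $2$, and a wave
  has weight at least $1$.
\end{lemma}

\proof Let $\gamma$ be an essential loop. The edges missed by $\gamma$
do not connect all four holes, for otherwise three of them would cut
$\Sigma$ into a disk containing $\gamma$. Hence the holes can be
divided into two nonempty sets so that $\gamma$ crosses every edge
between the sets. These edges have total weight $\lambda_1 + \lambda_2
+ \lambda_3$, or $2(\lambda_i + \lambda_j)$ with $i \neq j$. In either
case $w(\gamma) \geq 2$.

Let $\gamma$ be a wave based at a hole $h$, and consider the edges
among the other three holes. Those missed by $\gamma$ do not connect
these three holes. Otherwise two of them would cut $\Sigma$ into an
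annulus containing $\gamma$ and having $h$ as a boundary circle, and
$\gamma$ would be trivial. So $\gamma$ crosses every edge from one of
the three holes to the other two, and $w(\gamma) \geq \lambda_i +
\lambda_j \geq 1$ for some $i \neq j$. \qed

\begin{lemma}
  If a loop $\gamma$ is essential on $\bdd H$ and null homotopic in
  $H$, then $w(\gamma) \geq 2$.
\end{lemma}

\proof We may assume that $\gamma$ is in general position and
minimizes $|\gamma \cap \bdd E|$ among loops of no greater weight in
its homotopy class on $\bdd H$. If it misses $\bdd E$, apply Lemma
3.1. Otherwise $\bdd E$ cuts it into paths in $\Sigma$.

Each of these paths is essential. For a trivial one, $\delta$, is
homotopic rel endpoints to a path $\delta'$ running monotonically
along a hole. In the universal cover of $\Sigma$, a lifted edge
separates, and it meets each boundary line at most once because no
edge joins a hole to itself. Thus every lifted edge met by a lift of
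$\delta'$ is met once and separates the endpoints of that lift. It
follows that $w(\delta') \leq w(\delta)$. Replacing $\delta$ by
$\delta'$ and pushing it across $\bdd E$ contradicts minimality.

The lifts of $E$ cut the universal cover of $H$ into balls, arranged
as the vertices of a tree. The loop $\gamma$ lifts to a loop, which
traverses a finite subtree with at least one edge. This subtree has at
least two leaves. At each leaf the loop enters and leaves the ball
through the same disk. Hence two of the paths are waves, and
$w(\gamma) \geq 2$ by Lemma 3.1. \qed

\section{Spheres, disks and annuli in the surgered manifold}

Call a map of an annulus into $M$, with boundary in $V$, {\it
essential\/} if the image of a spanning arc is not homotopic rel
endpoints into $V$. This does not depend on the arc, and it is
preserved by homotopies keeping the boundary in $V$.

\begin{prop}
  Let $f : (\hat F, \bdd \hat F) \to (M, V)$ be a map of a sphere or a
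  disk, or an essential map of an annulus. Then $f$ is homotopic, as a
  map of pairs, to a map into $(E(K), \bdd E(K))$.
\end{prop}

\proof Make $f$ transverse to the cores of $V$ and $W$. After a
further homotopy we have
$$f(F) \subset E(L), \qquad f(\hat F - F) \subset V \cup W,$$
where $F$ is obtained from $\hat F$ by removing an open collar of
$\bdd \hat F$ and $n$ open disks, all with disjoint closures. We do
not require these disks to map to meridian disks. Choose $f$ in its
homotopy class, together with such an $F$, so that $n$ is least. If
$n=0$, shrinking the collar finishes the proof. So suppose $n>0$. Call
the boundaries of the $n$ disks the {\it inner\/} circles of $\bdd F$.

\medskip
{\sc Step 1.} {\em Straightening the boundary.}

Each inner circle is essential on its torus. Otherwise, as a solid
torus is aspherical, its disk could be homotoped into the torus and
added to $F$, reducing $n$. Thus each inner circle represents a
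nonzero multiple of a meridian of $V$ or $W$.

Fiber each of $\bdd V$ and $\bdd W$ over $S^1$ so that the curves of
$\bdd P$ and the cores of the annuli between them are fibers. Homotope
$f$ so that each circle $c$ of $\bdd F$ either projects to $S^1$ by a
covering map, with $d(c) \geq 1$ sheets, or maps into a fiber disjoint
from $\bdd P$, in which case put $d(c) = 0$. The fibers are not
meridians of $V$ or $W$, so $d(c) \geq 1$ for every inner circle.

By a homotopy in $E(L)$ rel $\bdd F$, make $f|_F$ transverse to $P$,
so that the 1-manifold $\Lambda = F \cap f^{-1}(P)$ has as few
components as possible. Cutting along $\Lambda$ divides $F$ into {\it
faces}, each mapped into some $H_i$. The endpoints of $\Lambda$ divide
the circles with $d(c) \geq 1$ into arcs called {\it corners}. Each
corner crosses one annulus and meets its core once. Let $w(\sigma)$ be
the total weight of the corners of a face $\sigma$.

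\medskip
{\sc Step 2.} {\em Every arc of $\Lambda$ maps to an essential path in
  $P$.}

Suppose that an arc $e$ maps to a trivial path. Its ends then map to
the same component of $\bdd P$. Orient $F$. Since $P$ is two-sided,
the oriented boundary of $F$ crosses $P$ in opposite directions at the
two ends of $e$. By Step 1, a single circle of $\bdd F$ always crosses
a given component of $\bdd P$ in the same direction. So $e$ joins two
different circles. At least one of them is inner, since otherwise
$\hat F$ is an annulus and $e$ shows that $f$ is not essential.

The path $f|_e$ is homotopic rel endpoints into $\bdd E(L)$. We can
therefore homotope $f|_F$ rel $\bdd F$ so that a band around $e$ maps
into $\bdd E(L)$. Removing this band from $F$ merges two of the disks,
or merges a disk with the collar. This reduces $n$, a contradiction.

\medskip
{\sc Step 3.} {\em Every disk face $\sigma$ has $w(\sigma) \geq 2$.}

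Let $\sigma$ map into $H_i$. Suppose first that it has no corners.
Since $F$ is connected and has corners, $\bdd \sigma$ is a circle of
$\Lambda$. Its image has weight zero, so by Lemma 3.2 it is trivial on
$\bdd H_i$. It is then trivial on $P$, as $P_i$ and $P_{i+1}$ are
$\pi_1$-injective in $\bdd H_i$. Since $\pi_2(H_i) = 0$, we can
homotope $f|_\sigma$ into $P$ and push it through. This removes a
component of $\Lambda$, a contradiction.

So $f(\bdd \sigma)$ consists alternately of paths crossing the three
annuli and, by Step 2, essential paths in the two pairs of pants. In
the universal cover of $\bdd H_i$, its lift follows a path without
backtracking in the tree dual to the lifted annuli, and so does not
close up. Hence $f(\bdd \sigma)$ is essential on $\bdd H_i$, and Lemma
3.2 gives $w(\sigma) \geq 2$.

\medskip
{\sc Step 4.} {\em The count.}

Let $u$ and $v$ be the sums of the $d(c)$ over the circles of $\bdd F$
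mapped to $\bdd V$ and to $\bdd W$, respectively. By Section 2 there
are $6u + 3v$ corners, of total weight $4u + v$. The number of arcs of
$\Lambda$ is half the number of corners, so $\sum \chi(\sigma) =
\chi(F) + \frac12 (6u+3v)$. Therefore
\begin{equation}
\sum_\sigma \Big( \chi(\sigma) - \frac12\, w(\sigma) \Big)
= \chi(F) + u + v.
\end{equation}
Every term on the left is at most zero. For a disk this is Step 3, and
any other face has $\chi(\sigma) \leq 0$. By Step 1 the right side is
at least $\chi(F) + n = \chi(\hat F) \geq 0$. Hence every term on the
left is zero.

Corners have positive weight, so every face with a corner must be a
disk. A face adjacent to such a disk shares an arc with it, and so has
a corner too. As $F$ is connected and has corners, all faces are disks
with corners. In particular $d(c) \geq 1$ for {\em every\/} circle $c$
of $\bdd F$, inner or not. If $b$ is the number of these circles, then
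$\chi(F) = 2 - b$ and $u + v \geq b$. Thus the right side of (4.1) is
at least $2$, while the left side is zero. This contradiction shows
that $n = 0$. \qed

\section{Proof of the main theorems}

\noindent {\bf Proof of Theorem 1.2.} We combine the three cases of
Proposition 4.1 with the three parts of (A).

Every sphere in $M$ is homotopic into $E(K)$, so $\pi_2(M) = 0$.

A loop in $V$ which is null homotopic in $M$ is homotopic in $V$ to a
loop on $\bdd E(K)$ which is null homotopic in $E(K)$. The latter is
trivial on $\bdd E(K)$, and hence in $V$. So $\pi_1(V) \cong \Z$
injects into $G = \pi_1(M)$. Call its image $Z$.

Suppose $gzg^{-1} = z'$ with $g \in G - Z$ and $z, z' \in Z - \{1\}$.
This relation gives a map of an annulus whose boundary loops lie in
$V$ and represent $z$ and $z'$, and whose spanning arc represents $g$.
The map is essential because $g \notin Z$, so it can be homotoped into
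$(E(K), \bdd E(K))$. Its boundary loops are nontrivial in $E(K)$,
since they are nontrivial in $M$. By the malnormality in (A), its
spanning arc is then homotopic rel endpoints into $\bdd E(K) \subset
V$, a contradiction. Thus $Z$ is malnormal. \qed

\bigskip
\noindent {\bf Proof of Theorem 1.1.} By Theorem 1.2, $G$ is infinite
and $\pi_2(M) = 0$. The universal cover of $M$ is thus a noncompact
2-connected 3-manifold, and so is contractible. Therefore $H_3(G) =
H_3(M) = \Z$, and in particular $G \neq Z$.

Suppose $M$ is Seifert fibered. By (B), $G$ has an infinite cyclic
normal subgroup $\langle h \rangle$. A generator $z$ of $Z$ conjugates
$h$ to $h^{\pm1}$, so $h$ commutes with $z^2 \neq 1$. Malnormality
gives $h \in Z$. But then $h \in gZg^{-1} \cap Z$ for every $g \in G$,
and malnormality gives $G = Z$, a contradiction. \qed

\begin{rem} {\rm The same proof gives Wu's more general criterion
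    [Wu3, Theorem 8.1], from which his restrictions on the $p_i$ in
    [Wu3, Theorem 8.2] are derived. Let $K$ be any hyperbolic
    Montesinos knot of length 3, and let $k_i$ be the number $k$ of
    Section 3 for the $i$-th tangle. On $\bdd H_i$, give $a_1, a_2$
    weight $\alpha_i \in (0,1]$ and give $m$ weight $\beta_i > 0$.
    Assume that
    $$\sum \alpha_i \leq 2, \quad \sum \beta_i \leq 1, \quad
    \alpha_i + q_i \beta_i \geq 2, \quad
    \alpha_i + \min(k_i, q_i - k_i)\, \beta_i \geq 1.$$
    Then (3.1) holds in each tangle, and (4.1) holds with $\geq$ in
    place of equality. Nothing more about the weights is needed, so
    the conclusions of Theorems 1.1 and 1.2 hold for $K$.}
\end{rem}

\end{document}
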